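\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Oscillating invariant Fatou components]{Dissipative polynomial flows on $\C^2$ with an invariant non-recurrent Fatou component which is not attracting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H50; Secondary 37F80, 37F75, 37C29}
\keywords{Fatou sets; holomorphic dynamics; homoclinic loops; renormalization}

\begin{abstract}
We construct polynomial vector fields on $\C^2$ whose time-one map has constant Jacobian, of any prescribed modulus in $(0,1)$, and has an invariant non-recurrent Fatou component on which the orbits are bounded and do not converge. The iterates tend to a saddle along a set of times of density one, and to maps of rank one along other subsequences. Hence no amount of dissipation implies, by itself, the classification that Lyubich and Peters proved for moderately dissipative H\'enon maps.
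\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be an injective holomorphic map from an open subset of $\C^2$ to $\C^2$. In this paper the {\sl Fatou set} of $f$ consists of the points near which all the iterates $f^n$ are defined and uniformly bounded. For a H\'enon map this is the interior of the set of points with bounded forward orbit. A connected component $\Omega$ of the Fatou set is {\sl invariant} if $f(\Omega)\subset\Omega$. In this case a {\sl limit map} is a locally uniform limit on $\Omega$ of a sequence $f^{n_j}$ with $n_j\to\infty$. We say that $\Omega$ is {\sl non-recurrent} if no orbit in $\Omega$ accumulates at a point of $\Omega$, and {\sl attracting} if all these orbits converge to one point.

For a polynomial in one variable, every bounded non-recurrent invariant component is a parabolic basin. In two variables there are other possibilities. F. Bracci, J. Raissy and B. Stens\o nes \cite{BRS} found an automorphism of $\C^2$ with an attracting component biholomorphic to $\C\times\C^*$, at a fixed point with two neutral multipliers. D. Jupiter and K. Lilov \cite{JL}, and L. Boc Thaler, J. E. Forn\ae ss and H. Peters \cite{BFP}, gave non-recurrent components whose orbits converge to a curve.

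More rigidity is expected when $f$ is {\sl dissipative}, that is, when its Jacobian is a constant $\delta$ with $|\delta|<1$. The recurrent components of dissipative automorphisms are classified in \cite{BS,FS,ABFP}. For the non-recurrent ones, M. Lyubich and H. Peters \cite{LP} proved that if $f$ is a H\'enon map of degree $d$ and $|\delta|<d^{-2}$, then all the orbits in the component converge to a semi-parabolic fixed point. E. Bedford \cite[Question 5]{Be} asked whether $|\delta|<1$ is enough. The bound on $\delta$ is used in \cite{LP} to apply Wiman's theorem on a stable manifold. One may hope to replace this global step by an argument which only involves the contraction of volume near the closure of the orbits. Our result shows that there is no such argument.

\begin{theorem}\label{main}
Let $0<\delta<1$. There exists a polynomial vector field on $\C^2$ whose time-one map $f$ has constant Jacobian of modulus $\delta$, a saddle fixed point at the origin, and an invariant Fatou component $\Omega$ with the following properties.
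\begin{enumerate}
\item $\Omega$ is non-recurrent.
\item There is a set $E\subset\N$ of density one such that $f^n\to0$ locally uniformly on $\Omega$ as $n\to\infty$ in $E$.
\item There are two limit maps of rank one which send a non-empty open subset of $\Omega$ into the local unstable manifold and into the local stable manifold of the origin, respectively.
\end{enumerate}
In particular $\Omega$ is not attracting, and the image of a limit map depends on the subsequence.
\end{theorem}

We know of no earlier invariant Fatou component of a dissipative holomorphic map in which a bounded orbit accumulates at a saddle. The Fatou components of H\'enon maps constructed by P. Berger and S. Biebler \cite{BB} are wandering.

Theorem \ref{main} falls short of an answer to Bedford's question. Our vector field is not complete, so $f$ is defined only on an open subset of $\C^2$ and is not an automorphism of $\C^2$. Moreover, the construction starts from homoclinic loops, which automorphisms of $\C^2$ cannot have (compare \cite{U}). The theorem does show that a positive answer must use a global property of the map.

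The combinatorics of our example is classical. It is the golden mean combinatorics of Cherry flows \cite{Ch} and of the gluing bifurcation of two dissipative homoclinic loops \cite{GGT}. In real models of this kind, as in Bowen's eye \cite{T}, nearby orbits get out of phase while passing the saddle, and the iterates are not equicontinuous. The new point is that a saddle with non-real eigenvalues can keep an open set of orbits in phase forever.

\section{Outline of the proof}

We start with a linear saddle $\alpha x\partial_x+\beta y\partial_y$, where $\Re\beta=-2\Re\alpha<0$, and two homoclinic trajectories. They leave the saddle through the sections $\{x=\pm1\}$ and come back through $\{y=\pm1\}$. An orbit which enters at $x=\pm e^{-\alpha T}$ exits after time $T$, with $y=\pm e^{\beta T}$. Thus the passage is a power map with exponent $\nu=-\beta/\alpha$.

After a perturbation, the two loops give two transition maps between sections, which we call the branches of order $0$ and $1$. The branch of order $k+2$ is obtained by following the branch of order $k$, passing the saddle, and following the branch of order $k+1$. In Section \ref{renorm} we choose the perturbation so that all the branches exist and, suitably rescaled, are close to $w\mapsto1-w$.

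We then look for orbits which follow the branches of order $1,2,3,\dots$ in turn. From one order to the next, their rescaled position changes approximately by
\[
w\longmapsto(1-w)^{\nu}.
\]
For a real dissipative saddle we have $\nu>1$, and the fixed point of this map in $(0,1)$ is repelling. If instead $\Im\alpha$ is large, then $|\nu|$ is small although the saddle is still dissipative, and a branch of the same map has an attracting fixed point. This gives an open set of orbits with the same itinerary.

The transition times between sections are complex numbers, while we need orbits in real time. The imaginary parts of all the partial sums of these times must therefore stay small. This imposes arithmetic conditions on $\alpha$ and $\beta$, which we solve in Section \ref{eigen}. The polynomial vector fields are built in Section \ref{family}, and the open set of orbits in Section \ref{open}.

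\section*{Notations and conventions}

The standard coordinates of $\C^2$ are $(z_1,z_2)$, and $\omega=dz_1\wedge dz_2$. The letters $(x,y)$ are kept for linearizing coordinates at the saddle. We put
\[
\kappa:=\alpha+\beta,\qquad \nu:=-\beta/\alpha,\qquad a:=\Re\alpha,
\]
\[
\xi_k:=(-1)^k\quad(k\ge0),\qquad \eta_0:=-1,\qquad \eta_k:=1\quad(k\ge1).
\]
In Sections \ref{renorm} and \ref{open}, the constants in $O(\cdot)$ depend only on $\alpha$ and $\beta$.

\section{The eigenvalues and the return times}\label{eigen}

\begin{lemma}\label{alphabeta}
There exist $\alpha,\beta\in\C$, $L>0$ and $D<0$ such that $a>0$, $|\alpha|>1$, $|\nu|<10^{-3}$, and
\begin{equation}\label{arith}
\beta+2\alpha=\frac{2\pi i}{L},\qquad e^{-\alpha}+e^{\beta}=1,\qquad e^{(\alpha+2\beta)D}=\frac1\nu .
\end{equation}
Moreover $\Re\beta=-2a$, $\Re\kappa=-a$ and $\nu\notin\R$.
\end{lemma}

\begin{proof}
For $r<1$ close to $1$, let $z$ be the point of the upper half-plane with $|z|=r^2$ and $|1-z|=r$. Using principal logarithms, set
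\[
\beta:=\log z,\qquad \alpha:=-\log(1-z)+2000\pi i .
\]
Then $a=-\log r>0$, $\Re\beta=-2a$, and the second identity holds. As $r\to1$ we have $z\to e^{i\pi/3}$, so $\beta\to i\pi/3$ and $\alpha\to i\pi/3+2000\pi i$. Hence $|\alpha|>1$, $|\nu|<10^{-3}$, and the first identity holds for some $L>0$. If $\nu$ were real, taking real parts in $\beta=-\nu\alpha$ would give $\nu=2$, which is false.

Let $D:=\log|\nu|/(3a)<0$. The two sides of the third identity have the same modulus. They are equal exactly when $D\,\Im(\alpha+2\beta)+\arg\nu\in2\pi\Z$. This quantity is continuous in $r$ and tends to $-\infty$ as $r\to1$, so there are suitable values of $r$ arbitrarily close to $1$.
\end{proof}

We fix these numbers. Given $\mathsf n_0\in\frac12+\N$, $\mathsf n_1\in\N$ and $\mathsf t_0\in\frac12+\N$, define
\[
\mathsf t_k:=2\mathsf t_{k-1}+\mathsf n_k\quad(k\ge1),\qquad
\mathsf n_{k+2}:=\mathsf n_{k+1}+\mathsf n_k+\mathsf t_k\quad(k\ge0).
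\]
Note that $\mathsf t_k$ and $\mathsf n_k$ are integers for $k\ge1$. The real numbers
\[
T_k:=L\mathsf t_k+(k-1)D,\qquad N_k:=L\mathsf n_k-kD
\]
will approximate the durations of the passages and of the branches. The positive numbers $N_0$ and $N_1$ do not depend on $\mathsf t_0$. Finally we introduce the scales
\begin{gather*}
P_k:=\xi_{k+1}e^{-\alpha T_k},\qquad Y_{k+1}:=\eta_ke^{\beta T_k},\qquad Y_0:=\nu P_0e^{-\kappa N_0},\\
q_k:=Y_{k+2}/Y_k,\qquad K_k:=P_{k+1}/P_{k+2}.
\end{gather*}

\begin{lemma}\label{scales}
For all $k\ge0$ we have
\begin{equation}\label{ideal}
N_{k+2}=N_k+T_k+N_{k+1},\qquad \frac{\xi_k\,Y_k\,e^{\kappa N_k}}{\nu\,\eta_k\,P_k}=-1 .
\end{equation}
Given $\mathsf n_0,\mathsf n_1$ and $\epsilon>0$, if $\mathsf t_0$ is large enough then $|P_0|,|P_1|,|Y_0|,|Y_1|\le\epsilon$, and
\[
T_k\ge2^k,\qquad |q_k|\le\epsilon8^{-k},\qquad |K_k|^{-1}\le\epsilon8^{-k}\qquad(k\ge0).
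\]
\end{lemma}

\begin{proof}
The first identity is immediate, and for $k=0$ the second one is the definition of $Y_0$. For $k\ge1$ we have
\[
\kappa N_k+\beta T_{k-1}+\alpha T_k=L(\beta+2\alpha)(\mathsf n_k+\mathsf t_{k-1})-(\alpha+2\beta)D .
\]
By \eqref{arith}, the exponential of this number is $-\nu$ for $k=1$ and $\nu$ for $k\ge2$. In both cases it equals $\nu\eta_k/\eta_{k-1}$, and the second identity follows since $\xi_{k+1}=-\xi_k$.

For large $\mathsf t_0$ we have $T_0\ge L\mathsf t_0$ and $T_{k+1}-T_k\ge L2^k\mathsf t_0+D\ge L2^{k-1}\mathsf t_0$. The estimates then follow from $|P_k|=e^{-aT_k}$, $|Y_{k+1}|=e^{-2aT_k}$ and $|Y_0|=|\nu|e^{aN_0-aT_0}$.
\end{proof}

\section{A polynomial family with two homoclinic loops}\label{family}

Since $\alpha/\beta\notin\R$, Poincar\'e's theorem applies to every holomorphic vector field with eigenvalues $\alpha,\beta$ at the origin (see \cite[\S5]{IY}). It gives coordinates in which the field is $\alpha x\partial_x+\beta y\partial_y$, and these coordinates are unique once their differential at $0$ is fixed. Under small perturbations of the field which keep the linear part, they are defined on a fixed ball, vary continuously, and depend holomorphically on parameters. If the divergence is the constant $\kappa$, then $\omega/(dx\wedge dy)$ is a first integral of the linear field, hence a constant.

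\begin{proposition}\label{loops}
There exist $\mathsf n_0\in\frac12+\N$, $\mathsf n_1\in\N$, a compact set $Z\subset\C^2$ and $h\in(0,\frac1{10|\alpha|})$ with the following property. For every $\rho>0$ there are $r_0>0$ and a holomorphic family $X_p$ of polynomial vector fields of divergence $\kappa$, parametrized by $p=(p_0,p_1)$ near $0\in\C^2$, such that:
\begin{enumerate}
\item $X_p=\alpha x\partial_x+\beta y\partial_y$ in coordinates centered at the origin, which depend holomorphically on $p$ and are defined on a bidisc $\{|x|\le2,\ |y|\le2\}\subset Z$.
\item For $j=0,1$ and $|y|\le r_0$, the solution starting at $(\xi_j,y)$ is holomorphic on $\{-h\le\Re t\le N_j+h,\ |\Im t|\le h\}$ with values in $Z$. It reaches a point $(B_j(y),\eta_j)$ at a time $S_j(y)$, where $B_j$ and $S_j$ are holomorphic in $(y,p)$ and $|S_j-N_j|\le\rho$.
\item $B_j(0)=p_j$ for $j=0,1$.
\end{enumerate}
\end{proposition}

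\begin{proof}
{\sl Step 1: the loops on a Riemann surface.} Choose provisional values of $\mathsf n_0,\mathsf n_1$, large enough. Take two unit discs, with the vector fields $\alpha x\partial_x$ and $\beta y\partial_y$, and join them by two thin bands. The $j$-th band is a neighborhood of $[0,N_j]$ in $\C$ with the field $\partial_t$. It is attached by $x=\xi_je^{\alpha t}$ near $t=0$, and by $y=\eta_je^{\beta(t-N_j)}$ near $t=N_j$. We obtain a Riemann surface $S$, homeomorphic to an annulus, with a holomorphic vector field $v$. The two centers and the real trajectories through the two segments form a Jordan curve $J$. We embed $S$ conformally in $\C$ so that the source is $\zeta=1$ and the sink is $\zeta=-1$.

\smallskip
{\sl Step 2: an algebraic curve.} Pick $b\ne0$ in the bounded component of $\C\setminus J$, and shrink $S$ so that $b\notin S$. Let
\[
A(\zeta):=\frac{\zeta^2(\zeta^2-1)^2}{\zeta-b},\qquad
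\iota(\zeta):=\Big(\zeta^2-1,\ \frac{A'(\zeta)}{2\zeta}\Big).
\]
The map $\iota:\C\setminus\{b\}\to\C^2$ is proper. It is generically injective, because its second component is not even. Its image is an algebraic curve $\Lambda$. We have $\iota^{-1}(0)=\{\pm1\}$, and the vectors $\iota'(\pm1)=\pm(2,4/(\pm1-b))$ are independent, so $\Lambda$ has a node at $0$. Furthermore,
\begin{equation}\label{action}
\iota^*(z_2\,dz_1)=dA,\qquad A(1)=A(-1)=0 .
\end{equation}
We may move $J$ by the flow of $v$ for a small imaginary time, and rescale $x$ and $y$ accordingly. In this way we arrange that $0$ is the only singular point of $\Lambda$ on $\Gamma:=\iota(J)$.

Let $\mathcal R$ be the algebra of rational functions with poles only at $b$ and $\infty$. Since $\iota$ is the normalization of $\Lambda$, there is a polynomial $c\not\equiv0$ such that every element of $c\mathcal R$ is the pull-back of a polynomial on $\C^2$. By Runge's theorem, the polynomial hull of $\Gamma$ is then the union of $\Gamma$ and a finite set. By the Oka--Weil theorem a hull has no isolated point outside the given set, so $\Gamma$ is polynomially convex. Let $W$ be a Stein neighborhood of $\Gamma$ such that $\iota^{-1}(W)\subset S$ and $\Lambda\cap W$ is smooth away from $0$.

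\smallskip
{\sl Step 3: extension of $v$.} Near a smooth point of $\Lambda\cap W$, choose coordinates $(s,t)$ with $\omega=ds\wedge dt$ and $\Lambda=\{t=0\}$. If $v=v_1(s)\partial_s$ there, the field $v_1(s)\partial_s+(\kappa-v_1'(s))t\partial_t$ extends $v$ and has divergence $\kappa$. Near the node, a linear map and two shears give coordinates with $\omega=ds\wedge dt$ and $\Lambda=\{st=0\}$. On the two axes $v$ is $v_1(s)\partial_s$ and $v_2(t)\partial_t$, with $v_1'(0)=\alpha$ and $v_2'(0)=\beta$. Here we take the extension
\[
\big(v_1(s)+s(\beta-v_2'(t))\big)\partial_s+\big(v_2(t)+t(\alpha-v_1'(s))\big)\partial_t .
\]

For each of these local extensions $X'$, the form $i_{X'}\omega+\kappa z_2dz_1$ is closed. By \eqref{action} it has a local primitive $H'$ with $H'\circ\iota=\kappa A$. On $W\setminus\Lambda$ we take $H'=0$. We may assume that only one of these open sets contains the node. The differences of the functions $H'$ are then sections of $\mathcal I^2$, where $\mathcal I$ is the ideal sheaf of $\Lambda$. By Cartan's Theorem B there is $H\in\mathcal O(W)$ with $H-H'\in\mathcal I^2$ for every $H'$. The vector field $X$ defined on $W$ by
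\begin{equation}\label{ham}
i_X\omega=dH-\kappa z_2\,dz_1
\end{equation}
has divergence $\kappa$, extends $v$, and has eigenvalues $\alpha,\beta$ at $0$.

We choose the linearizing coordinates of $X$ so that on the two branches of $\Lambda$ they agree with the coordinates of the two discs. Then we replace $(x,y)$ by $(e^{\alpha M}x,e^{-\beta M}y)$, where $M\in L\N$ is large. The new coordinates cover a neighborhood of $\{|x|\le2,\ |y|\le2\}$. The effect on the loops is to add $2M$ to $N_0$ and $N_1$, and this fixes the final values of $\mathsf n_0$ and $\mathsf n_1$. Thus $X$ has two real solutions $\gamma_0,\gamma_1$ with $\gamma_j(0)=(\xi_j,0)$ and $\gamma_j(N_j)=(0,\eta_j)$.

By continuity there are a compact set $Z\subset W$ and $h>0$, as small as we wish, with the following property. Statements (1) and (2) hold, for any given $\rho$, for all fields \eqref{ham} whose function has the same $2$-jet at $0$ as $H$ and is close enough to $H$ on a fixed compact neighborhood of $\Gamma$. We may take this neighborhood polynomially convex.

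\smallskip
{\sl Step 4: unfolding.} Replace $H$ by $H+\mu G$, where $G$ is a polynomial vanishing to order at least $3$ at $0$. We recall Melnikov's computation \cite{M} of $\partial_\mu B_j(0)$ at $\mu=0$. Let $z^u$ be the perturbed solution equal to $(\xi_je^{\alpha t},0)$ for $t\le0$. Let $z^s$ be the one equal to $(0,\eta_je^{\beta(t-N_j)})$ for $t\ge N_j$. At $\mu=0$, both functions $\Delta^{u,s}:=\omega(X(\gamma_j),\partial_\mu z^{u,s})$ satisfy
\[
\dot\Delta=\kappa\Delta-\tfrac{d}{dt}G(\gamma_j).
\]
Moreover $e^{-\kappa t}\Delta^u\to0$ as $t\to-\infty$, and $e^{-\kappa t}\Delta^s\to0$ as $t\to+\infty$. Since $\partial_\mu B_j(0)$ is a fixed non-zero multiple of $(\Delta^u-\Delta^s)(N_j)$, it is a fixed non-zero multiple of
\[
M_j(G):=\int_{\R}e^{-\kappa t}G(\gamma_j(t))\,dt .
\]

The functionals $M_0$ and $M_1$ are linearly independent. Indeed, suppose that $c_0M_0+c_1M_1=0$, and test this relation on the polynomials divisible by $z_1^3$. We find that the finite measure on $J$ equal to $c_je^{-\kappa t}(\zeta^2-1)^3c(\zeta)\,dt$ on the $j$-th arc annihilates $\mathcal R$. By Walsh's theorem, $\mathcal R$ is dense in the continuous functions on the Jordan curve $J$. Hence $c_0=c_1=0$.

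We can therefore choose $G_0,G_1$ such that, for the functions $H+\mu_0G_0+\mu_1G_1$, the map $(\mu_0,\mu_1)\mapsto(B_0(0),B_1(0))$ is a local biholomorphism fixing $0$. Finally, by the Oka--Weil theorem, we approximate $H$ near $\Gamma$ by a polynomial with the same $2$-jet at $0$. If the approximation is good enough, the corresponding map is still a local biholomorphism at a zero close to $0$. Its inverse gives the family $X_p$.
\end{proof}

From now on we fix $\rho:=h/100$ and the corresponding family. Note that $|\alpha|\rho\le10^{-3}$.

\begin{definition}
An {\sl excursion} is a piece of solution from $(\xi_j,y)$ to $(B_j(y),\eta_j)$, as in Proposition \ref{loops}. A {\sl passage} of duration $T$, with $\Re T>0$, is the piece of the solution $(\xi e^{\alpha(t-T)},\eta e^{\beta t})$ between $t=0$ and $t=T$, where $\xi,\eta\in\{\pm1\}$. A {\sl chain} is an alternating sequence of excursions and passages, each starting where the previous one ends. Its {\sl breakpoints} are the partial sums of the durations.
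\end{definition}

\begin{lemma}\label{chain}
If all the breakpoints $t_i$ of an infinite chain satisfy $|\Im t_i|\le h/4$, then the solution through its initial point is holomorphic on $\{\Re t\ge0,\ |\Im t|\le h/2\}$, with values in $Z$.
\end{lemma}

\begin{proof}
A passage with $|\Im T|\le h$ extends to the rectangle $\{-h\le\Re t\le\Re T+h,\ |\Im t|\le h\}$. It stays in the bidisc there, because $e^{3|\alpha|h}<2$. Excursions extend to the rectangles of Proposition \ref{loops}. The translates of these rectangles by the breakpoints cover the half-strip, and consecutive solutions agree near their common breakpoint.
\end{proof}

The form $i_{X_p}\omega$ vanishes on $X_p$, and the flow multiplies it by $e^{\kappa t}$. Up to a common constant, it restricts to $\alpha\xi\,dy$ on $\{x=\xi\}$ and to $-\beta\eta\,dx$ on $\{y=\eta\}$. Hence, if a holomorphic family of chains goes from $(\xi,y)$ to $(B(y),\eta)$ in time $S(y)$, then
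\begin{equation}\label{liouville}
B'(y)=\frac{\xi}{\nu\eta}\,e^{\kappa S(y)} .
\end{equation}

\section{The choice of the parameter}\label{renorm}

Let $\epsilon>0$ be small in terms of $\alpha$, $\beta$, $\rho$, $r_0$ and the size of the parameter domain. Choose $\mathsf t_0$ as in Lemma \ref{scales}, and set $e_k:=\sqrt\epsilon\,4^{-k}$.

The {\sl branch of order $k$} will be a family of chains, holomorphic in $w$ for $|w|\le2$, going from
\[
(\xi_k,Y_kw)\quad\text{to}\quad(P_kg_k(w),\eta_k)\quad\text{in time}\quad N_k+\sigma_k(w).
\]
By \eqref{liouville} and \eqref{ideal}, it satisfies
\begin{equation}\label{derivative}
g_k'=-e^{\kappa\sigma_k}.
\end{equation}
For $k=0,1$ the branch is the $k$-th excursion. Suppose that the branches of order $k$ and $k+1$ are defined, and that
\[
g_k(q_kw)=e^{-\alpha d_k(w)}\qquad(|w|\le2)
\]
for a holomorphic function $d_k(\cdot)$ with $|d_k(w)|\le11\rho$. Starting at $(\xi_{k+2},Y_{k+2}w)=(\xi_k,Y_kq_kw)$, we follow the branch of order $k$. We then follow the passage of duration $T_k+d_k(w)$, which ends at $(\xi_{k+1},Y_{k+1}e^{\beta d_k(w)})$, and finally the branch of order $k+1$. This defines the branch of order $k+2$, and by \eqref{ideal} we have
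\begin{equation}\label{recursion}
\begin{split}
g_{k+2}(w)&=K_k\,g_{k+1}\big(e^{\beta d_k(w)}\big),\\
\sigma_{k+2}(w)&=\sigma_k(q_kw)+d_k(w)+\sigma_{k+1}\big(e^{\beta d_k(w)}\big).
\end{split}
\end{equation}
We write $s_k:=\sigma_k(0)$, $d_k:=d_k(0)$ and $u_k:=s_k+d_k$. Thus $g_k(0)=e^{-\alpha d_k}$, and $u_k$ is the error in the total duration of the $k$-th branch and of the passage which follows it.

\begin{proposition}\label{parameter}
There is a parameter $p$ for which the branches of all orders are defined, $d_0=0$, and
\begin{align}
|\sigma_k(w)-s_k|&\le e_k &&(k\ge0,\ |w|\le2),\label{A}\\
|u_k|&\le2^{-k}\rho &&(k\ge0),\label{B}\\
|s_k-s_{k-1}|&\le2^{3-k}\rho &&(k\ge1),\label{C}\\
\alpha u_k+\beta(s_k+d_{k-1})&=O(e_k) &&(k\ge1).\label{D}
\end{align}
\end{proposition}

\begin{proof}
Since $|s_0|\le\rho$, estimates \eqref{B} and \eqref{C} imply $|s_k|\le9\rho$ and $|d_k|\le10\rho$. Also, \eqref{A} and \eqref{derivative} imply
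\begin{equation}\label{affine}
g_k(w)=e^{-\alpha d_k}-e^{\kappa s_k}w+O(e_k)\qquad(|w|\le2).
\end{equation}

Let $\Delta_k:=\{|u|\le2^{-k}\rho\}$. For each $k\ge0$ we construct a holomorphic map $\pi_{k+1}$ from a neighborhood of $\Delta_{k+1}$ to the parameter space, with the following properties at $p=\pi_{k+1}(u)$, $u\in\Delta_{k+1}$:
\begin{itemize}
\item the branches of order at most $k+1$ are defined and satisfy \eqref{A}, \eqref{B} and \eqref{C};
\item \eqref{D} holds up to the index $k$;
\item $u_{k+1}=u$.
\end{itemize}
The compact sets $\pi_k(\Delta_k)$ will be nested, and any point of their intersection will do.

For $k=0$, take $p_0=P_0$ and $p_1=P_1e^{-\alpha d_1}$ with $|d_1|\le2\rho$. Then $d_0=0$ and $|u_0|\le\rho$. Since $|s_1|\le\rho$, Rouch\'e's theorem shows that for $u\in\Delta_1$ the equation $d_1+s_1=u$ has a unique solution $d_1$, which is holomorphic in $u$. This defines $\pi_1$. Estimate \eqref{C} is clear for $k=1$. Estimate \eqref{A} for $k=0,1$ follows from the Schwarz lemma, because $|Y_0|,|Y_1|\le\epsilon$.

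Suppose that $\pi_{k+1}$ is constructed, and consider all the quantities as holomorphic functions of $u\in\Delta_{k+1}$. By \eqref{derivative} we have $d_k(w)=d_k+O(|q_k|)$, so the branch of order $k+2$ is defined. By \eqref{recursion} and the Cauchy estimates,
\[
\sigma_{k+2}(w)-s_{k+2}=O(|q_k|)=O(\epsilon8^{-k}),
\]
which gives \eqref{A} at order $k+2$. From \eqref{recursion} at $w=0$ we get
\[
|s_{k+2}-s_{k+1}|\le|u_k|+e_{k+1}\le2^{1-k}\rho,
\]
which is \eqref{C} at order $k+2$.

It remains to prescribe $u_{k+2}$. Given $u'\in\Delta_{k+2}$, we want $g_{k+2}(0)=e^{-\alpha(u'-s_{k+2})}$, that is,
\[
e^{-\alpha s_{k+1}}g_{k+1}\big(e^{\beta d_k}\big)=K_k^{-1}e^{-\alpha(u'-s_{k+2}+s_{k+1})}.
\]
By \eqref{affine} and Lemma \ref{scales}, this equation has the form
\begin{equation}\label{tuning}
e^{-\alpha u}-1=\big(e^{\beta(s_{k+1}+d_k)}-1\big)+O(e_{k+1}),
\end{equation}
with a remainder which is holomorphic in $(u,u')$. On $\partial\Delta_{k+1}$, the left hand side has modulus at least $|\alpha|2^{-k}\rho/4$. On the other hand,
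\[
|s_{k+1}+d_k|\le|s_{k+1}-s_k|+|u_k|\le5\cdot2^{-k}\rho .
\]
As $|\beta|<10^{-3}|\alpha|$, the right hand side of \eqref{tuning} has modulus less than $|\alpha|2^{-k}\rho/50$. By Rouch\'e's theorem, \eqref{tuning} has a unique solution $u=u(u')$ in the interior of $\Delta_{k+1}$, and this solution is holomorphic near $\Delta_{k+2}$. We set $\pi_{k+2}(u'):=\pi_{k+1}(u(u'))$ and $d_{k+2}:=u'-s_{k+2}$. Then \eqref{B} holds at order $k+2$. Taking logarithms in \eqref{tuning} gives \eqref{D} at the index $k+1$.
\end{proof}

We fix this parameter and write $X:=X_p$. Replacing the duration of each excursion by $N_0$ or $N_1$, and that of each passage by the corresponding $T_i$, we associate with every breakpoint a real number independent of $w$. We call it the {\sl nominal value} of the breakpoint.

\begin{lemma}\label{break}
The branch of order $k$ has $O(\phi^k)$ breakpoints, where $\phi=(1+\sqrt5)/2$. Each of them is within $5\rho$ of its nominal value.
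\end{lemma}

\begin{proof}
The number of excursions satisfies the Fibonacci recursion. Let $m_k$ be the largest deviation from the nominal value in the branch of order $k$, so that $m_0,m_1\le\rho$. In the branch of order $k+2$, the deviation at the end of the central passage is $\sigma_k(q_kw)+d_k(w)=u_k+O(|q_k|)$. Hence $m_{k+2}\le\max\{m_k,\ m_{k+1}+2^{1-k}\rho\}$, and so $m_k\le5\rho$.
\end{proof}

\section{An open set of oscillating orbits}\label{open}

For $|\chi|<\rho$, let $z(\chi,t)$ be the solution of $X$ with $z(\chi,0)=(\xi_1,Y_1e^{\beta(1+\chi)})$. Put
\[
R_k:=\sum_{j=1}^{k-1}(N_j+T_j+1).
\]

\begin{proposition}\label{orbits}
For $|\chi|<\rho$, the point $z(\chi,0)$ starts an infinite chain which follows the branches of order $1,2,3,\dots$ in turn, separated by single passages. The branch of order $k$ begins at a time $R_k+\Theta_k(\chi)$, where the holomorphic functions $\Theta_k$ converge uniformly and $|\Theta_k|\le3\rho$. The solution $z(\chi,\cdot)$ is holomorphic on $\{\Re t\ge0,\ |\Im t|\le h/2\}$, with values in $Z$.
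\end{proposition}

\begin{proof}
We prove by induction that the chain reaches a point $(\xi_k,Y_kw_k)$ with
\[
w_k=e^{\beta(1+d_{k-1}+\chi_k)},\qquad |\chi_k|\le2^{1-k}\rho,
\]
where $\chi_k$ is holomorphic in $\chi$. For $k=1$ we take $\chi_1=\chi$. Since $|e^\beta|<1$, we have $|w_k|<2$, so we can follow the branch of order $k$. By \eqref{affine},
\[
e^{\alpha d_k}g_k(w_k)=1-e^{\alpha u_k+\beta(s_k+d_{k-1})}e^{\beta(1+\chi_k)}+O(e_k).
\]
Using \eqref{D} and the identity $e^{-\alpha}+e^\beta=1$, we obtain
\[
e^{\alpha(1+d_k)}g_k(w_k)=1-e^{\kappa}\big(e^{\beta\chi_k}-1\big)+O(e_k).
\]
We write the right hand side as $e^{-\alpha\chi_{k+1}}$, using the principal logarithm. Since $|e^\kappa|<1$,
\[
|\chi_{k+1}|\le4|\nu||\chi_k|+O(e_k)\le2^{-k}\rho .
\]
The branch ends at $x=P_kg_k(w_k)=\xi_{k+1}e^{-\alpha(T_k+1+d_k+\chi_{k+1})}$. Hence the passage of duration $T_k+1+d_k+\chi_{k+1}$ leads to $(\xi_{k+1},Y_{k+1}w_{k+1})$, which completes the induction.

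The branch and the passage together last $N_k+T_k+1+\theta_k$, where
\[
\theta_k=\sigma_k(w_k)+d_k+\chi_{k+1}=u_k+\chi_{k+1}+O(e_k).
\]
Thus $|\theta_k|\le3\cdot2^{-k}\rho$, and $\Theta_k=\sum_{j<k}\theta_j$ has the stated properties. By Lemma \ref{break}, every breakpoint of the infinite chain lies within $8\rho<h/4$ of a real number independent of $\chi$, which we again call its nominal value. The last assertion follows from Lemma \ref{chain}.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $\Phi^t$ be the local flow of $X$. Choose $\tau>0$ with $e^{-a\tau}=\delta$, and let $f:=\Phi^\tau$ be the time-one map of $\tau X$. Its Jacobian is the constant $e^{\kappa\tau}$, of modulus $\delta$. The origin is a saddle of $f$, so it is not in the Fatou set. The map $(\chi,t)\mapsto z(\chi,t)$ is a local biholomorphism. Therefore
\[
U:=\{z(\chi,t):\ |\chi|<\rho,\ \Re t>0,\ |\Im t|<h/2\}
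\]
is a connected open set, and $f(U)\subset U\subset Z$. It is contained in an invariant Fatou component $\Omega$. All limit maps on $\Omega$ have rank at most one, because the Jacobian of $f^n$ tends to $0$. Let $U_0$ be the open subset of $U$ given by $0<\Re t<1/2$.

\smallskip
{\sl Proof of (2).} We have $R_{k+1}\ge T_k\ge2^k$. By Lemma \ref{break}, the number of nominal breakpoints in $[0,T]$ is $O(T^{\log_2\phi})$, and $\log_2\phi<1$. Hence the set $E$ of those $n$ for which $\tau n$ has distance at least $\log n$ from all the nominal breakpoints has density one. Excursions have bounded duration. So, for large $n\in E$ and $z(\chi,t)\in U_0$, the time $\tau n+t$ falls in a passage, at distance at least $\log n-O(1)$ from both of its ends. The formula for a passage shows that $f^n\to0$ uniformly on $U_0$ along $E$. By Montel's theorem and the identity principle, the same holds locally uniformly on $\Omega$.

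\smallskip
{\sl Proof of (3).} Choose integers $n_k$ with $\ell_k:=R_k-\tau n_k\in[1,1+\tau)$. For large $k$ and $z(\chi,t)\in U_0$, the time $\tau n_k+t$ falls in the passage which precedes the branch of order $k$. Therefore
\[
f^{n_k}(z(\chi,t))=\Big(\xi_ke^{\alpha(t-\ell_k-\Theta_k(\chi))},\ Y_kw_ke^{\beta(t-\ell_k-\Theta_k(\chi))}\Big).
\]
Since $Y_k\to0$, a subsequence converges on $\Omega$ to a non-constant map which sends $U_0$ into $\{y=0\}$.

In the same way, choose $n_k$ with $\tau n_k-R_k-N_k\in[1,1+\tau)$. Then $\tau n_k+t$ falls at bounded distance from the beginning of the passage which follows the branch of order $k$. Since $P_k\to0$, a subsequence converges to a non-constant map which sends $U_0$ into $\{x=0\}$.

\smallskip
{\sl Proof of (1).} Suppose that $f^{n_j}(q_0)\to q$, with $q_0,q\in\Omega$. As in \cite{BS,FS}, we pass to a subsequence such that $m_j:=n_{j+1}-n_j\to\infty$ and $f^{m_j}$ converges to a limit map $\Psi$. Then $\Psi(q)=q$. By (2), the orbit of $q$ accumulates at $0\ne q$, so $X(q)\ne0$. Since $\Omega$ is open, $\gamma(t):=\Phi^t(q)$ is holomorphic on a half-strip $\{\Re t>-r,\ |\Im t|<r\}$.

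The map $\Psi$ commutes with the flow. Hence it fixes the points $\gamma(t)$ for small $t$, and the points $f^{m_j}(q)$. It has constant rank one near $q$, so it maps a small neighborhood of $q$ into the germ of the curve $\gamma$. As $f^{m_j}(q)\to q$, it follows that $\gamma(\tau m_j)=\gamma(\zeta_j)$ for some $\zeta_j\to0$. Thus $\gamma(t+\omega_j)=\gamma(t)$ wherever both sides are defined, with $\omega_j:=\tau m_j-\zeta_j$.

Suppose that two of the $\omega_j$, with large indices, were independent over $\R$. The parallelogram which they span would lie in the half-strip, and $\gamma$ would induce a non-constant holomorphic map from a compact torus to $\C^2$. This is impossible, so all these periods lie on one real line through $0$. Since $\Re\omega_j\to\infty$ and $\Im\omega_j\to0$, this line is $\R$. Then the real trajectory of $q$ is periodic, and it stays away from the origin. This contradicts (2). Therefore $\Omega$ is non-recurrent, and the proof is complete. \qed

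\end{document}
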